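\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathscr{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Slicing the simplex, beyond the centroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the extremal hyperplane sections of the regular $n$-simplex at a prescribed distance $t$ from its centroid, for all $n$ and all $t$. Whenever the minimal volume is positive, it is attained parallel to a facet. Beyond the inradius, the maximal sections belong to an explicit one-parameter family. From $t\approx 2/n$ onwards they are parallel to two complementary faces, and from $t\approx 3.04/n$ onwards to a facet, which was previously known only from $t\approx1/\sqrt3$ onwards. Sharp pointwise bounds on the densities of weighted sums of exponential random variables follow.
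\end{abstract}

\section{Introduction}

Up to a constant factor, the volume of a hyperplane section of a simplex is a value of the density of a weighted sum of independent exponential random variables. This link led Brazitikos, Tang and Tkocz \cite{BTT} to sharp moment inequalities for such sums, which they proved by analysing critical points. We return to the slicing problem that motivated them, and drop the assumption that the hyperplane passes through the centroid.

\subsection{Geometric motivation: non-central slices}

Let $n\ge2$ and $N=n+1$. The regular simplex $\Delta_n=\{x\in[0,\infty)^N:\sum x_j=1\}$ has inradius $r_n=1/\sqrt{n(n+1)}$ and circumradius $R_n=\sqrt{n/(n+1)}$. For a unit vector $a$ orthogonal to $\1=(1,\dots,1)$ and $t\ge0$, let
\[
A(a,t)=\vol_{n-1}\{x\in\Delta_n:\langle a,x\rangle=t\}.
\]
This is the volume of a slice at distance $t$ from the centroid. Given $t$, which directions $a$ make it largest, and which smallest? The analogous question for the cube goes back to V.~Milman, see the survey \cite{NT}.

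For $t=0$, Webb \cite{Webb} showed that the maximal slices contain $n-1$ vertices. That the minimal ones are parallel to a facet was a long-standing conjecture. After partial results of Brzezinski \cite{Brz} and Tang \cite{T}, it was recently proved by Ambrus and G\'argy\'an \cite{AG}.

For $t>0$, Dirksen \cite{D} extended Webb's theorem to $t\le r_n$. Brazitikos and Pandis \cite{BP2} gave a proof by Lagrange multipliers for $t<1/\sqrt{(n+1)(2n+1)}$. At the other end, K\"onig \cite{K1,K2} showed that the maximal slices are parallel to a facet when $n\ge5$ and $t>\sqrt{(n-2)/(3(n+1))}$. He also obtained local results, and solved both problems for $n=2,3$.

For large $n$, this leaves the maximum open for $1/n\lesssim t\lesssim1/\sqrt3$, and the minimum for all $0<t\le r_n$. The marginals of $\Delta_n$ have standard deviation about $1/n$, so the known results on the maximum concern slices that either lie within about one standard deviation of the centroid or are exponentially small.

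\subsection{Probabilistic motivation: densities of sums of exponentials}

Let $\cE_1,\cE_2,\dots$ be i.i.d.\ standard exponential random variables, and let $f$ be the density of $\sum x_j(\cE_j-1)$, where $\sum x_j^2=1$. The dimension-free form of central slicing is the pair of sharp bounds
\[
1/e\le f(0)\le 1.
\]
The lower one is due to Tang \cite{T}, and the upper one holds for all centred log-concave densities of variance $1$, see \cite{F}. The moment inequalities of \cite{MRTT,BTT} concern averages of $f$ against power functions. Non-central slicing asks for the extremal values of $f(u)$ at each point $u$.

\subsection{Specifics and our results}

It is convenient to measure the distance by
\begin{equation}\label{eq:s}
s=\frac{Nt}{\sqrt{1+Nt^2}},\qquad\text{that is,}\qquad t=\frac{s}{\sqrt{N(N-s^2)}}.
\end{equation}
Then $t=r_n$ corresponds to $s=1$, $t=R_n$ to $s=\sqrt n$, and K\"onig's range to $s>\sqrt{n-2}$.

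For a real $\nu\in[1,n]$, let $a^{(\nu)}$ be the unit vector obtained by centring and normalising
\[
(\underbrace{1,\dots,1}_{\lfloor\nu\rfloor},\ \nu-\lfloor\nu\rfloor,\ 0,\dots,0)\in\R^N.
\]
Hyperplanes orthogonal to $a^{(\nu)}$ are parallel to two disjoint faces which together miss at most one vertex. When $\nu=m$ is an integer, the two faces are complementary, the slice cuts off the one with $m$ vertices, and its volume is a multiple of a beta density:
\begin{equation}\label{eq:Am}
A_m(t):=A(a^{(m)},t)=\frac{\sqrt{m(N-m)}}{(m-1)!\,(n-m)!}\,w^{m-1}(1-w)^{n-m},\qquad w=\frac mN+t\sqrt{\frac{m(N-m)}{N}},
\end{equation}
with $A_m(t)=0$ if $w>1$. The case $m=1$ is the slice parallel to a facet which cuts off the opposite vertex.

\begin{theorem}\label{thm:max}
Let $n\ge2$ and $0\le t<R_n$, and let $a$ maximise $A(\cdot,t)$.
\begin{enumerate}[(i)]
\item If $s\le1$, the slice contains $n-1$ vertices, and
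\[
A(a,t)=\frac{\sqrt{n+1}}{(n-1)!\,\sqrt{2-(n^2-1)t^2}}.
\]
\item If $s>1$, then $a$ is a permutation of $a^{(\nu)}$ for some $\nu\in[1,n]$.
\item If $s\ge2$, then $\nu=m$ is an integer, and either $m=1$ or $m<\big(\frac{3s^2-1}{s^3-3s}\big)^2$. In particular,
\[
A(a,t)=\max_{1\le m\le\min\{n,30\}}A_m(t),
\]
and for $s\ge3.04$ every maximal slice is parallel to a facet.
\end{enumerate}
\end{theorem}

Part (i) is the result of Webb and Dirksen, included with a short proof for completeness. Parts (ii) and (iii) are new.

\begin{remark}\label{rem:window}
In the window $1<s<2$, Theorem \ref{thm:max} does not give a closed formula. It reduces the problem to maximising one explicit function of one variable, given by \eqref{eq:vol} and \eqref{eq:res} below. Non-integer $\nu$ cannot be avoided there: for every $n$ and all $s>1$ close enough to $1$, no $a^{(m)}$ with integer $m$ is a maximiser. We prove this in Section \ref{sec:proofmax}.
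\end{remark}

The minimal slices have no phase transition.

\begin{theorem}\label{thm:min}
Let $n\ge2$ and $0\le t<r_n$. For every unit vector $a\perp\1$,
\[
A(a,t)\ge A_1(t)=\frac{\sqrt n}{(n-1)!}\left(\frac{n}{n+1}\right)^{n-1}\left(1-\frac t{R_n}\right)^{n-1}.
\]
Equality holds if and only if $a$ is a permutation of $a^{(1)}$, or $t=0$ and $a$ is a permutation of $-a^{(1)}$.
\end{theorem}

The inequality extends to $t=r_n$ by continuity, and for $t>r_n$ the minimum is $0$. The case $t=0$ is the theorem of Ambrus and G\'argy\'an, which our proof recovers without using it.

Finally, let $g_m$ be the density of $\sum_{j=1}^m(\cE_j-1)/\sqrt m$, so that $g_1(u)=e^{-1-u}$ for $u\ge-1$.

\begin{corollary}\label{cor:exp}
Let $f$ be the density of a finite sum $\sum x_j(\cE_j-1)$ with $\sum x_j^2=1$. Then
\begin{align*}
e^{-1-|u|}\le f(u)&\le\frac1{\sqrt{2-u^2}}, && |u|<1,\\
f(u)&\le\max_{1\le m\le30}g_m(|u|), && |u|\ge2.
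\end{align*}
Each bound is attained at each $u$. The last maximum equals $e^{-1-|u|}$ if and only if $|u|\ge u_*$, where $u_*=2.63..$ is the unique root of $g_2=g_1$ in $(2,\infty)$.
\end{corollary}

Section \ref{sec:max} contains the analysis of critical points and the proof of Theorem \ref{thm:max}. Theorem \ref{thm:min} and Corollary \ref{cor:exp} are proved in Section \ref{sec:min}.

\section{Proofs: maximal slices (Theorem \ref{thm:max})}\label{sec:max}

\subsection{Overview}

We start from Lagrange's equations, written by means of a sum with one additional exponential summand. This device comes from Hunter \cite{Hun} and is central to \cite{BTT,BP1}. Related arguments for tail probabilities appear in \cite{SB,AHT}.

The main step is to treat the weight of the additional summand as a variable. At a critical point, the resulting function solves a first-order differential equation with explicit coefficients. Rolle's theorem then leaves at most three distinct coordinates, and the equation gives the whole Hessian in closed form. This confines the extremisers to the curve $\nu\mapsto a^{(\nu)}$. A monotonicity argument along the curve then rules out non-integer $\nu$, both for the minimum and for the maximum with $s\ge2$.

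\subsection{Auxiliary lemmas}

For $b\in\R^N\setminus\{0\}$, let $F(b)$ be the value at $0$ of the (upper semicontinuous) density of $\sum b_j\cE_j$. The vector $(\cE_j)_{j\le N}/\sum\cE_j$ is uniform on $\Delta_n$ and independent of $\sum\cE_j$. This gives the standard formula (see \cite{Webb,D})
\begin{equation}\label{eq:vol}
A(a,t)=\frac{\sqrt N}{(n-1)!}\,F(t\1-a).
\end{equation}
If $b$ has at least two nonzero coordinates, then
\begin{equation}\label{eq:fourier}
F(b)=\frac1{2\pi}\int_\R\prod_{j=1}^N\frac{1}{1+ib_j\xi}\,\dd\xi .
\end{equation}
On the set of such $b$, the function $F$ is even and continuous, and it is positive exactly when $b$ has coordinates of both signs. It is smooth near $b$ if no coordinate vanishes, and of class $C^j$ near $b$ if at least $j+2$ coordinates are nonzero.

Let $p_i=\sum b_j^i$, and let $e_i$ be the elementary symmetric polynomials of $b$, so that
\[
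2e_2=p_1^2-p_2,\qquad 6e_3=p_1^3-3p_1p_2+2p_3 .
\]
As $a$ varies, $b=t\1-a$ ranges over the sphere $\Sigma$ on which $p_1=Nt$ and $p_2=1+Nt^2$. Note that $s=p_1/\sqrt{p_2}$. We shall sometimes replace $b$ by $-b$ or rescale it, so from now on $\Sigma$ denotes any sphere on which $p_1$ and $p_2$ are fixed and $s=p_1/\sqrt{p_2}$ satisfies $|s|<\sqrt n$.

The first lemma is a crossing argument in the spirit of \cite{F,MRTT}.

\begin{lemma}\label{lm:cross}
If $|s|\le1$, then $F(b)\le(2p_2-p_1^2)^{-1/2}$, with equality if and only if $b$ has at most two nonzero coordinates.
\end{lemma}

\begin{proof}
We may assume $p_1\ge0$. Choose $x>0$ and $\zeta\ge0$ with $x-\zeta=p_1$ and $x^2+\zeta^2=p_2$. Let $g$ be the density of $x\cE_1-\zeta\cE_2$, and $f$ that of $\sum b_j\cE_j$. They have the same mean and variance, and $g(0)=1/(x+\zeta)=(2p_2-p_1^2)^{-1/2}$.

Suppose that $f(0)\ge g(0)$. The function $f$ is log-concave, while $g$ is log-affine or zero on each half-line. Hence $\{f\ge g\}$ is an interval containing $0$. Take a nonzero polynomial $q$ of degree at most $2$ which is nonnegative on this interval and nonpositive outside it. Then $q(f-g)\ge0$ and $\int q(f-g)=0$, so $f=g$. Comparing characteristic functions shows that $b$ is a permutation of $(x,-\zeta,0,\dots,0)$.
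\end{proof}

For the rest of this subsection $|s|\ne1$, that is, $e_2\ne0$. We put
\begin{equation}\label{eq:vD}
v=-\frac{e_3}{e_2},\qquad D=p_2^2-p_1p_3=-\sum_{i<j}b_ib_j(b_i-b_j)^2=e_2\,(p_1^2-2p_2+3p_1v).
\end{equation}
The last equality follows from the formulae for $e_2$ and $e_3$.

\begin{lemma}\label{lm:crit}
Let $b$ be a critical point of $F$ on $\Sigma$ which has coordinates of both signs and at least three nonzero coordinates. Then $D\neq0$, and with $\mu=2e_2F(b)/D$ the following hold.
\begin{enumerate}[(a)]
\item The coordinates of $b$ take either two values $x>0>z$, or three values $x>y>z$ with $x>0>z$. In the latter case $v\in(y,x)$ if $y>0$, $v\in(z,y)$ if $y<0$, and $v=0$ if $y=0$.
\item $F$ is of class $C^2$ near $b$. Its second derivative along a smooth curve in $\Sigma$ passing through $b$ with velocity $\eta$ equals
\begin{equation}\label{eq:hess}
\sum_cq_c\bigg[\Big(\sum_{j:\,b_j=c}\eta_j\Big)^2+\sum_{j:\,b_j=c}\eta_j^2\bigg].
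\end{equation}
Here $c$ runs over the values of the coordinates. If $c\neq0$ has multiplicity $k_c$, then
\[
q_c=-\frac{3\mu}{k_c+1}\Big(1-\frac vc\Big),
\]
and if $0$ is a value, then $q_0$ is a positive multiple of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step I: Identities valid at every point.} Let
\[
\Omega(w)=\frac{w^{N-2}}{\prod_j(w-b_j)},\qquad\text{so that}\qquad\frac{\Omega'}{\Omega}=\frac{N-2}{w}-\sum_j\frac1{w-b_j}.
\]
For a rational function $g$, let $I[g]$ be the sum of the residues of $g\Omega$ at the points of $(0,\infty)$. Substituting $w=i/\xi$ in \eqref{eq:fourier} and closing the contour to the right gives
\begin{equation}\label{eq:res}
F(b)=I[1].
\end{equation}
Differentiating \eqref{eq:fourier} in $b_j$ inserts the factor $-i\xi/(1+ib_j\xi)=1/(w-b_j)$. Hence $\partial_jF(b)=G(b_j)$, where
\[
G(u)=\frac1{2\pi}\int_\R\frac{-i\xi}{1+iu\xi}\prod_{j=1}^N\frac{1}{1+ib_j\xi}\,\dd\xi=I\Big[\frac1{w-u}\Big],\qquad u\in\R.
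\]
The function $G$ is continuous on $\R$, and $C^1$ if $b$ has at least four nonzero coordinates. Closing the contour on the side which does not contain $u$ shows that, on each open half-line, $G$ is a rational function without poles there.

A derivative has no residues, so $I[g']=-I[g\,\Omega'/\Omega]$. Taking $g=1$, $g=w$ and $g=1/(w-u)$ gives, in turn,
\begin{gather}
\sum_jG(b_j)=(N-2)G(0),\qquad\sum_jb_jG(b_j)=-F(b),\label{eq:id12}\\
G'(u)=(N-2)\frac{G(u)-G(0)}{u}-\sum_j\frac{G(u)-G(b_j)}{u-b_j},\qquad u\notin\{0,b_1,\dots,b_N\}.\label{eq:id3}
\end{gather}

\emph{Step II: The differential equation.} Since $b$ is critical, there are $\lambda,\mu\in\R$ such that
\[
H(u)=G(u)-\lambda-\mu u
\]
vanishes at every $b_j$. We shall see that this $\mu$ is the one in the statement. Equation \eqref{eq:id3} becomes
\[
H'(u)=\frac{\Omega'(u)}{\Omega(u)}H(u)-\frac{3\mu u+(N-2)H(0)}{u},
\]
or equivalently
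\begin{equation}\label{eq:ode0}
\Big(\frac H\Omega\Big)'(u)=-\frac{3\mu u+(N-2)H(0)}{u^{N-1}}\prod_j(u-b_j).
\end{equation}
On $(0,\infty)$ the function $H/\Omega$ is rational. The right-hand side of \eqref{eq:ode0} is therefore the derivative of a rational function, and its residue at $0$ vanishes. This reads $(N-2)H(0)e_2=3\mu e_3$, that is, $(N-2)H(0)=-3\mu v$. Consequently,
\begin{equation}\label{eq:ode}
H'(u)=\frac{\Omega'(u)}{\Omega(u)}H(u)-3\mu\Big(1-\frac vu\Big).
\end{equation}
The two identities in \eqref{eq:id12} now say that $2\lambda+\mu p_1=-3\mu v$ and $\lambda p_1+\mu p_2=-F(b)$. Eliminating $\lambda$ and using \eqref{eq:vD}, we get
\[
2F(b)=\mu\,(p_1^2-2p_2+3p_1v)=\mu D/e_2 .
\]
As $F(b)>0$, both $\mu$ and $D$ are nonzero, and $\mu=2e_2F(b)/D$.

\emph{Step III: Proof of (a).} The function $H/\Omega$ is smooth away from $0$ and vanishes at every nonzero $b_j$. By Rolle's theorem and \eqref{eq:ode0}, the point $v$ lies strictly between any two consecutive values of the same sign. So there is at most one such pair. If $0$ is a value, then $H(0)=0$, so $v=0$ and there is no such pair. This proves (a).

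\emph{Step IV: Proof of (b).} Let $d$ be the number of nonzero coordinates. If $d<N$, then $e_3=0$ by Step III. This forces $d\ge4$, since for $d=3$ the number $e_3$ is the product of the nonzero coordinates. Thus in all cases $F$ is $C^2$ near $b$ and $G$ is $C^1$ near each $b_j$.

Differentiating \eqref{eq:fourier} twice gives
\[
\partial_i\partial_jF(b)=(1+\delta_{ij})\,I\Big[\frac1{(w-b_i)(w-b_j)}\Big].
\]
The last factor is the divided difference of $G$ at $b_i,b_j$. It equals $\mu$ if $b_i\ne b_j$, and $\mu+H'(b_i)$ if $b_i=b_j$. So the Hessian of the Lagrangian $F-\lambda p_1-\frac\mu2p_2$ has entries
\[
\mu+\big(\mathbf 1_{\{b_i=b_j\}}+\delta_{ij}\big)H'(b_i).
\]
Since $\sum\eta_j=0$, this gives \eqref{eq:hess} with $q_c=H'(c)$.

Finally, let $u\to c$ in \eqref{eq:ode}. For $c\ne0$ we get $H'(c)=-k_cH'(c)-3\mu(1-v/c)$. For $c=0$ we have $v=0$ and get $H'(0)=(d-2)H'(0)-3\mu$, so $q_0=3\mu/(d-3)$.
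\end{proof}

Put $\varepsilon=\sgn e_2$, and call $b\in\Sigma$ \emph{extremal} if it maximises $\varepsilon F$ on $\Sigma$. Thus the extremal points are the maximisers of $F$ when $|s|>1$ and its minimisers when $|s|<1$. They exist because every point of $\Sigma$ has at least two nonzero coordinates, so that $F$ is continuous there.

\begin{lemma}\label{lm:extr}
An extremal point $b$ satisfies the assumptions of Lemma \ref{lm:crit}, and $D>0$. Moreover:
\begin{enumerate}[(a)]
\item if $b$ takes three values, then the middle one has multiplicity $1$;
\item if $b$ takes two values $x>0>z$, then $v\le x$ if $x$ is repeated, and $v\ge z$ if $z$ is repeated.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume $s\ge0$. If $s<1$, every point of $\Sigma$ has coordinates of both signs. By Lemma \ref{lm:cross}, those with only two nonzero coordinates are not minimisers. If $s>1$, every point of $\Sigma$ has at least two positive coordinates. The maximum of $F$ is positive because $s<\sqrt n$, so a maximiser also has a negative coordinate. In both cases $F$ is $C^1$ near $b$, and Lemma \ref{lm:crit} applies.

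If $b_i=b_j=c$ with $i\neq j$, the vector with $\eta_i=1$, $\eta_j=-1$ and all other entries $0$ is tangent to $\Sigma$. By \eqref{eq:hess},
\begin{equation}\label{eq:split}
\varepsilon q_c\le0\qquad\text{for every repeated value }c.
\end{equation}
Also, if $b$ takes three values, Lemma \ref{lm:crit} shows that $q_x$ and $q_z$ have the sign of $-\mu$, and that $q_y$ has the sign of $\mu$.

We now show that $D>0$, which is the same as $\varepsilon\mu>0$. If $s<1$, this follows from $|p_1p_3|\le sp_2^2$. If $b$ takes two values, it follows from the second expression for $D$ in \eqref{eq:vD}.

It remains to consider $s>1$ and three values. Suppose that $\mu<0$. Then $x$ and $z$ have multiplicity $1$, by \eqref{eq:split}. As there are at least two positive coordinates, $y>0$, and $z$ is the only negative coordinate. Closing the contour to the left gives $G(u)=-F(b)/(u-z)$ for $u>0$. This function is increasing, so $\mu=(G(x)-G(y))/(x-y)>0$, a contradiction.

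Since $\varepsilon\mu>0$, both (a) and (b) follow from \eqref{eq:split}.
\end{proof}

The last lemma excludes three values in the cases we need.

\begin{lemma}\label{lm:arc}
Let $b\in\Sigma$ take three values, the middle one being $y_0$. Suppose that either $|s|<1$ and $y_0\ge0$, or $s<-1$ and $y_0>0$. Then $b$ is not extremal.
\end{lemma}

\begin{proof}
Suppose that $b$ is extremal. By Lemma \ref{lm:extr}, after a permutation it lies on the arc of $\Sigma$ formed by the points
\[
(\underbrace{x,\dots,x}_k,\ y,\ \underbrace{z,\dots,z}_m),\qquad x\ge y\ge z,
\]
for some $k,m\ge1$. Write
\[
L=x-z,\qquad\theta=\frac{y-z}{L},\qquad\zeta=-z,\qquad\sigma=m\zeta,\qquad\tau=\theta(1-\theta)L^2 .
\]
Differentiating the two constraints shows that the arc can be parametrised by $y$, with
\[
x'=-\frac\theta k,\qquad\zeta'=\frac{1-\theta}m,\qquad p_3'=-3\tau,\qquad v'=\frac{\tau}{e_2}.
\]
We follow it from $y=y_0$ up to its endpoint $y=y_1$, where $y=x$. For $y\in(y_0,y_1]$ we have $x\ge y>0>z$.

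\emph{Step I: The second derivative along the arc.} For $y>0$, put
\[
W=1+\frac{\theta^2}k+\frac{(1-\theta)^2}m,\qquad U=\frac1y+\frac{\theta^2}{kx}-\frac{(1-\theta)^2}\sigma .
\]
The quantity $V=\sum_{i<j}(b_i-b_j)^2=Np_2-p_1^2$ is constant on $\Sigma$. Summing over pairs of coordinates gives
\[
V=kmL^2W,\qquad D=kmL^2\,xy\zeta\,U.
\]
We have $D>0$ on the part of the arc that we follow. For $|s|<1$ this holds on all of $\Sigma$. For $s<-1$ it holds because $p_1<0$ gives $\sigma>y$, and so $U>0$. Therefore $\varepsilon\mu>0$ at every point of this part which is critical on $\Sigma$. Define
\[
h=Vxy\zeta-vD=kmL^2\,xy\zeta\,(W-vU).
\]

The gradient of $F$ is constant on each group of equal coordinates. So if $F'=0$ at an interior point of the arc, that point is critical on $\Sigma$. If also $y>0$, then \eqref{eq:hess} gives
\[
F''=-3\mu\Big[\frac{\theta^2}{k}\Big(1-\frac vx\Big)+\Big(1-\frac vy\Big)+\frac{(1-\theta)^2}{m}\Big(1-\frac vz\Big)\Big]=-3\mu\,(W-vU).
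\]
The endpoint $y_1$ takes only two values, so it is automatically critical on $\Sigma$. There $F''=(1+1/k)\,q_x$ and $W-vU=(1+1/k)(1-v/x)$. In both situations,
\begin{equation}\label{eq:sign}
\varepsilon F''\ \text{ has the sign of }-h .
\end{equation}
In particular $h(y_0)\ge0$ if $y_0>0$. If $y_0=0$, then $v=0$ by Lemma \ref{lm:crit}, and $h(y_0)=0$.

\emph{Step II: At every point of $[y_0,y_1)$ where $h\ge0$, we have $h'>0$.} By \eqref{eq:vD},
\[
(vD)'=\tau\Big(\frac{D}{e_2}+3p_1v\Big)=\tau\Phi,\qquad\Phi=p_1^2-2p_2+6p_1v.
\]
Since $y\le\theta x$, we have $(xy\zeta)'\ge\zeta(x-\theta y/k)\ge\zeta x(1-\theta^2/k)$. Also $V\ge mL^2(k+\theta^2)$. Hence
\[
V(xy\zeta)'\ge\sigma xL^2\Big(k-\frac{\theta^4}k\Big)\ge k\sigma xL^2(1-\theta^4)\ge3k\sigma x\,\tau ,
\]
where the last step uses $1+\theta+\theta^2\ge3\theta$. It thus suffices to prove that
\begin{equation}\label{eq:Phi}
\Phi<3k\sigma x .
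\end{equation}

\emph{Case $|s|<1$.} Rescale so that $p_2=1$. Then $|p_3|\le1$, and
\[
e_2\Phi=D-3p_1e_3=1-2sp_3+\frac{3s^2-s^4}2\ge(1-|s|)^2>0 .
\]
As $e_2<0$, we get $\Phi<0$.

\emph{Case $s<-1$.} We first locate $v$. It is positive at $y_0$ by Lemma \ref{lm:crit}, and it increases along the arc. Moreover $h\ge0$ means that $v\le W/U$, and
\[
xU-W=(x-y)\Big(\frac1y-\frac{1-\theta}\sigma\Big)\ge0 .
\]
Thus $0<v\le x$.

Put $P=kx+y$ and $R=kx^2+y^2$, so that $p_1=P-\sigma$ and $p_2=R+\sigma\zeta$. We have $P\le(k+1)x$ and $P^2\le(k+1)R$. The assumption $s<-1$ gives $\sigma>P+\sqrt R\ge P\big(1+1/\sqrt{k+1}\big)$. Therefore
\begin{equation}\label{eq:PR}
2P-\sigma\le\frac{k\sigma}{(\sqrt{k+1}+1)^2}\le\frac{k\sigma}4,\qquad P^2-2R\le\frac{k-1}{k+1}P^2\le(k-1)\sigma x .
\end{equation}

We claim that $\sigma-2\zeta\le3(P+v)$. This is clear for $m\le2$, so let $m\geq3$. Let $E_1,E_2,E_3$ be the elementary symmetric polynomials of the $k+2$ positive numbers $x,\dots,x,y,v$. The identity $e_3+ve_2=0$ reads
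\[
E_3-\sigma E_2+\binom m2\zeta^2E_1-\binom m3\zeta^3=0 .
\]
Since $E_1=P+v\le2P<3\sigma$, we have $E_3\le E_1E_2/3<\sigma E_2$. Hence $\binom m3\zeta<\binom m2E_1$, that is, $(m-2)\zeta<3E_1$. This is the claim.

Combining the claim with \eqref{eq:PR}, we obtain
\begin{align*}
\Phi&=\sigma(\sigma-2\zeta)-2\sigma P+P^2-2R-6(\sigma-P)v\\
&\le\sigma P+(P^2-2R)+3v(2P-\sigma)\\
&\le\Big(k+1+k-1+\frac{3k}4\Big)\sigma x<3k\sigma x .
\end{align*}
This proves \eqref{eq:Phi}.

\emph{Step III: Conclusion.} Since $h(y_0)\ge0$, Step II shows that $h$ is strictly increasing on $[y_0,y_1]$, and so positive on $(y_0,y_1]$. By \eqref{eq:sign}, $\varepsilon F$ has a strict local maximum at $y_1$. It has a global maximum at $y_0$. Its minimum over $[y_0,y_1]$ is therefore attained at an interior point. There $F'=0$ and $\varepsilon F''\ge0$, which contradicts \eqref{eq:sign}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}\label{sec:proofmax}

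Let $b=t\1-a$. The zero coordinates of $b$ correspond to the vertices lying on the hyperplane, and the negative ones to the vertices that it cuts off.

Part (i) follows from Lemma \ref{lm:cross} and \eqref{eq:vol}, since $2p_2-p_1^2=2-(n^2-1)t^2$.

If $s>1$, then $b$ is extremal. By Lemmas \ref{lm:crit} and \ref{lm:extr}, it takes either two values, or three values of which the middle one is not repeated. This is part (ii).

For part (iii), let $s\ge2$ and rescale $b$ so that $p_2=1$. Then $|p_3|<1$, so
\[
6e_3>s^3-3s-2=(s-2)(s+1)^2\ge0,
\]
and $v<0$. If $b$ took three values, the middle one would be negative by Lemma \ref{lm:crit}(a). Then $-b$ would be an extremal point of $-\Sigma$, contrary to Lemma \ref{lm:arc}. So $b$ takes two values. Let the negative one be $-\zeta$, with multiplicity $m$, so that $a$ is a permutation of $a^{(m)}$.

If $m\ge2$, then $v\ge-\zeta$ by Lemma \ref{lm:extr}(b), that is,
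\[
s^3-3s+2p_3\le3\zeta(s^2-1).
\]
We have $m\zeta^2<1$, and so $p_3>-m\zeta^3>-\zeta$. It follows that $s^3-3s<\zeta(3s^2-1)$, and hence
\[
m<\zeta^{-2}<\Big(\frac{3s^2-1}{s^3-3s}\Big)^2 .
\]
The right-hand side decreases for $s\ge2$. It equals $30.25$ at $s=2$ and is less than $1.99$ at $s=3.04$. \qed

\begin{proof}[Proof of Remark \ref{rem:window}]
Fix $1\le m\le n-1$ and let $b=t\1-a^{(m)}$. The positive value of $b$ is repeated. At $s=1$ we therefore have $e_2=0$ and $3e_3=p_3-p_2^{3/2}<0$. Consequently,
\begin{equation}\label{eq:blow}
v\to+\infty\ \text{ as }s\downarrow1,\qquad v\to-\infty\ \text{ as }s\uparrow1 .
\end{equation}
By Lemma \ref{lm:extr}(b), $b$ is not extremal when $s>1$ is close to $1$. For $m=n$ and $s>1$, the hyperplane misses the simplex.
\end{proof}

\section{Proofs: minimal slices and sums of exponentials}\label{sec:min}

\subsection{Overview}

The lemmas above leave only the $n$ candidates $a^{(m)}$ for the minimum. We compare them at $t=0$ and for $t$ close to $r_n$, and Brunn's concavity principle handles the distances in between. The corollary follows by letting $n\to\infty$.

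\subsection{Proof of Theorem \ref{thm:min}}

Let $0\le t<r_n$, let $a$ minimise $A(\cdot,t)$, and put $b=t\1-a$. Then $s<1$ and $b$ is extremal. If $b$ took three values, then $b$ or $-b$ would have a nonnegative middle value, contrary to Lemma \ref{lm:arc}. So $a$ is a permutation of $a^{(m)}$ for an integer $1\le m\le n$.

\emph{Step I: $t=0$.} By \eqref{eq:Am},
\[
A_m(0)=N^{2-N}\kappa(m)\kappa(N-m),\qquad\kappa(u)=\frac{u^{u-1/2}}{\Gamma(u)}.
\]
The trapezoidal rule for the convex function $w\mapsto w^{-2}$ on $[u,\infty)$ gives
\[
(\log\kappa)''(u)=\frac1u+\frac1{2u^2}-\sum_{j=0}^\infty\frac1{(u+j)^2}<0 .
\]
So $A_m(0)$ is smallest exactly for $m=1$ and $m=n$. Since $a^{(n)}$ is a permutation of $-a^{(1)}$, the theorem holds for $t=0$.

\emph{Step II: $t$ close to $r_n$.} If $2\le m\le n-1$, the negative value of $t\1-a^{(m)}$ is repeated. By \eqref{eq:blow} and Lemma \ref{lm:extr}(b), this point is not extremal when $t<r_n$ is close enough to $r_n$. By \eqref{eq:Am}, also $A_n(t)>A_1(t)$ for $0<t<r_n$. So for all $t$ close enough to $r_n$, the only minimisers are the permutations of $a^{(1)}$.

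\emph{Step III: Interpolation.} Let $0<t<r_n$, and choose $t'\in(t,r_n)$ covered by Step II. If $a$ is not a permutation of $a^{(1)}$, then
\[
A(a,0)\ge A_1(0),\qquad A(a,t')>A_1(t').
\]
On $[0,t']$ the function $A(a,\cdot)^{1/(n-1)}$ is concave by Brunn's principle, while $A_1^{1/(n-1)}$ is affine. Hence $A(a,t)>A_1(t)$. \qed

\subsection{Proof of Corollary \ref{cor:exp}}

Changing the signs of all the $x_j$, we may assume $u\ge0$. Let $x=(x_1,\dots,x_d)$ and $c=u+\sum x_j$, and consider
\[
b=\Big(-x_1,\dots,-x_d,\ \underbrace{\frac cM,\dots,\frac cM}_M\Big).
\]
Then $p_1=u$ and $p_2=1+c^2/M$, so $s\to u$ as $M\to\infty$. The density $f$ is bounded, and it is continuous at $u$ because $u\ne1$. By the law of large numbers,
\[
F(b)=\E f\Big(\frac cM\sum_{j=1}^M\cE_j-\sum_{j=1}^dx_j\Big)\longrightarrow f(u).
\]

Now fix $m$, and let $b^{(m)}$ be the point with the same $p_1$ and $p_2$ which corresponds to $a^{(m)}$. As $M\to\infty$, its $m$ negative coordinates tend to $-1/\sqrt m$. The remaining coordinates are equal, and their sum tends to $u+\sqrt m$. In the same way, $F(b^{(m)})\to g_m(u)$.

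By \eqref{eq:vol} and homogeneity, Theorem \ref{thm:min}, Lemma \ref{lm:cross} and Theorem \ref{thm:max}(iii) bound $F(b)$. Passing to the limit gives the three inequalities, with $u=2$ following from $u>2$ by continuity. They are attained, respectively, by $\cE_1-1$, by the centred two-term sum from the proof of Lemma \ref{lm:cross} (up to sign), and by sums with $m$ equal weights.

For $s$ near $u\ge2.6$, the bound in Theorem \ref{thm:max}(iii) gives $m\le3$. So for such $u$, the maximum is that of $g_1(u),g_2(u),g_3(u)$. The ratios
\[
\frac{g_2(u)}{g_1(u)}=2(\sqrt2+u)\,e^{-1-(\sqrt2-1)u},\qquad\frac{g_3(u)}{g_1(u)}=\frac{3\sqrt3}2(\sqrt3+u)^2\,e^{-2-(\sqrt3-1)u}
\]
decrease to $0$ on $(1,\infty)$. At $u=2.6$ they equal $1.006..$ and $0.983..$, respectively. This proves the last assertion. \qed

\section{Concluding remarks}

We mention two questions which we have not settled.

\subsection{The window $1<s<2$}

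Lemma \ref{lm:arc} does not cover a positive middle value with $s>1$, and by Remark \ref{rem:window} it cannot do so in full. We conjecture that the only non-integer maximisers have $\nu\in(n-1,n)$, so that the hyperplane separates an edge from the opposite face and is parallel to that face. This would extend the integrality in Theorem \ref{thm:max}(iii) to all $s\ge\sqrt2$. The inequality $h'>0$ from the proof of Lemma \ref{lm:arc} leaves no room here: for $n=3$, both $h$ and $h'$ vanish at $b=(2,2,1,-1)$.

\subsection{Caps and gamma distributions}

The identities \eqref{eq:id12} and \eqref{eq:id3} come from the form of $\Omega'/\Omega$. Replacing slices by caps changes only the exponent of $w$ in $\Omega$, and replacing exponential summands by gamma ones changes only the exponents. The method should therefore also apply to tail probabilities with prescribed mean and variance, including those of Gaussian quadratic forms. This would complement the results of Sz\'ekely and Bakirov \cite{SB}, where only the mean is fixed.

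\begin{thebibliography}{99}

\bibitem{AHT}
Abbe, E., Huang, S.-L., Telatar, E., Proof of the outage probability conjecture for MISO channels. IEEE Trans. Inform. Theory 59 (2013), 2596--2602.

\bibitem{AG}
Ambrus, G., G\'argy\'an, B., Minimal central slices of the regular simplex. Preprint (2026): arXiv:2609.12714.

\bibitem{BP1}
Brazitikos, S., Pandis, C., Sharp inequalities for symmetric polynomials, Hunter's conjecture, and moments of exponential random variables. Preprint (2025): arXiv:2512.12254.

\bibitem{BP2}
Brazitikos, S., Pandis, C., Restricted hyperplane sections of the cross-polytope and the simplex. Preprint (2026): arXiv:2606.07163.

\bibitem{BTT}
Brazitikos, S., Tang, C., Tkocz, T., Moments of sums of exponentials, beyond CHS. Preprint (2026): arXiv:2602.03058.

\bibitem{Brz}
Brzezinski, P., Volume estimates for sections of certain convex bodies. Math. Nachr. 286 (2013), 1726--1743.

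\bibitem{D}
Dirksen, H., Sections of the regular simplex -- volume formulas and estimates. Math. Nachr. 290 (2017), 2567--2584.

\bibitem{F}
Fradelizi, M., Hyperplane sections of convex bodies in isotropic position. Beitr\"age Algebra Geom. 40 (1999), 163--183.

\bibitem{Hun}
Hunter, D. B., The positive-definiteness of the complete symmetric functions of even order. Math. Proc. Cambridge Philos. Soc. 82 (1977), 255--258.

\bibitem{K1}
K\"onig, H., Non-central sections of the simplex, the cross-polytope and the cube. Adv. Math. 376 (2021), 107458.

\bibitem{K2}
K\"onig, H., Non-central sections of the regular $n$-simplex. Preprint (2023): arXiv:2312.01325.

\bibitem{MRTT}
Melbourne, J., Roysdon, M., Tang, C., Tkocz, T., From simplex slicing to sharp reverse H\"older inequalities. Preprint (2025): arXiv:2505.00944.

\bibitem{NT}
Nayar, P., Tkocz, T., Extremal sections and projections of certain convex bodies: a survey. Harmonic analysis and convexity, 343--390, De Gruyter, Berlin, 2023.

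\bibitem{SB}
Sz\'ekely, G. J., Bakirov, N. K., Extremal probabilities for Gaussian quadratic forms. Probab. Theory Related Fields 126 (2003), 184--202.

\bibitem{T}
Tang, C., Simplex slicing: an asymptotically-sharp lower bound. Adv. Math. 451 (2024), 109784.

\bibitem{Webb}
Webb, S., Central slices of the regular simplex. Geom. Dedicata 61 (1996), 19--28.

\end{thebibliography}

\end{document}
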